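\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Berezin transform and compact operators]{Berezin transform and compact operators on Bergman spaces induced by radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Axler--Zheng theorem, a finite sum of finite products of Toeplitz operators with bounded symbols is compact on the Bergman space if and only if its Berezin transform vanishes at the boundary. We determine all radial weights $\om$ for which this remains true on $A^2_\om$. They are those for which
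$$
\Phi(x)=\log\int_\D|z|^{2x}\om(z)\,dA(z)
$$
satisfies $|\Phi'''|\lesssim(\Phi'')^{3/2}$ at infinity, and then the criterion holds on the whole Toeplitz algebra. We also characterize the radial weights for which the criterion holds for a single Toeplitz operator. This larger class contains the doubling weights, but not all decreasing weights.
\end{abstract}

\maketitle

\section{Introduction and main results}

A radial weight on the unit disc $\D$ is an integrable function $\om\ge0$ with $\om(z)=\om(|z|)$. We always assume that $\widehat\om(r)=\int_r^1\om(s)\,ds>0$ for $0\le r<1$. The Bergman space $A^2_\om$ is the closed subspace of analytic functions in $L^2_\om=L^2(\D,\om\,dA)$, where $dA$ is normalized area measure. We write $P_\om$ for the orthogonal projection onto $A^2_\om$ and $B^\om_z$ for the reproducing kernels. The Toeplitz operator with symbol $u\in L^\infty$ is $\TT_uf=P_\om(uf)$, and the Toeplitz algebra $\mathfrak T_\om$ is the norm closed algebra generated by these operators. A bounded operator $T$ on $A^2_\om$ has the Berezin transform
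$$
\widetilde T(z)=\frac{\langle TB^\om_z,B^\om_z\rangle}{\|B^\om_z\|^2},\quad z\in\D.
$$
The normalized kernels tend weakly to zero at the boundary, so every compact $T$ satisfies
\begin{equation}\label{van}
\lim_{|z|\to1^-}\widetilde T(z)=0.
\end{equation}

For $\om\equiv1$, Axler and Zheng \cite{AZ} proved the converse for finite sums of finite products of Toeplitz operators, and Su\'arez \cite{Su} extended it to the Toeplitz algebra. See \cite{MSW} for the standard weights, and \cite{En,IMW} for other settings. These proofs use a transitive group of automorphisms or the off-diagonal decay of the kernel, and a general radial weight provides neither. Pel\'aez, R\"atty\"a and Sierra \cite{PRS} obtained the criterion for positive symbols and regular weights. For complex symbols, the closest result that we know is due to Li and Wang \cite{LW}. It concerns the class $\DD$ of weights with $\widehat\om(r)\lesssim\widehat\om(\frac{1+r}2)$. They proved that \eqref{van} characterizes the compactness of a single operator $\TT_u$ when $\om\in\DD$, and they found a weight in $\DD$ for which it does not characterize the compactness of a product of two. Related recent work includes \cite{DGHY,DHWW}.

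This leaves the problem of finding the radial weights for which either form of the Axler--Zheng theorem is valid. As far as we know, it has not even been decided whether the criterion can fail for a single Toeplitz operator. The purpose of this paper is to solve the problem in both forms.

Our conditions involve only the moments of the weight. Put
$$
\Phi(x)=\log\int_\D|z|^{2x}\om(z)\,dA(z),\qquad
G(a,b)=\frac{\Phi(a)+\Phi(b)}2-\Phi\Big(\frac{a+b}2\Big)
$$
for $x,a,b\ge0$, and let $\Phi$ and $G$ equal $+\infty$ when an argument is negative. Thus $e^{-G(a,b)}$ is the cosine of the angle between $|z|^a$ and $|z|^b$ in $L^2_\om$. We write $\om\in\EE_1$ if for each $M>0$ there exists $\e\in(0,1]$ such that
\begin{equation}\label{E}
\min\big\{G(a-\e(b-a),b),\,G(a,b+\e(b-a))\big\}\le\frac1\e
\end{equation}
whenever $1/\e\le a<b$ and $G(a,b)\le M$. We write $\om\in\EE_2$ if the same is true with the maximum in place of the minimum. In words, an interval on which $\Phi$ is nearly affine can be prolonged by a fixed proportion at one end if $\om\in\EE_1$, and at each end if $\om\in\EE_2$. Neither condition is affected by a bounded perturbation of $\Phi$.

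\begin{theorem}\label{T1}
Let $\om$ be a radial weight. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\TT_u$ is compact on $A^2_\om$ whenever $u\in L^\infty$ and $\TT_u$ satisfies \eqref{van};
\item[(ii)] $\om\in\EE_1$.
\end{enumerate}
\end{theorem}

The proof has a parallel in the method of \cite{PRS}. In the absence of a formula for $B^\om_z$, one uses the moments to bound the kernel from below on a small region, and then extracts local information on the operator from its Berezin transform. In \cite{PRS} the region is a Carleson square or a hyperbolic disc, and the positivity of the symbol completes the argument. Here the region is an interval of frequencies, the lower bound concerns the Taylor coefficients of $B^\om_z$, and analytic continuation replaces positivity. The outcome is Proposition~\ref{key}, which holds for every radial weight and every bounded operator. We combine it with a block decomposition of the frequency axis, a device familiar from the work of Lusky \cite{Lu}. The passage to weak limits is in the spirit of \cite{Su} and of the theory of limit operators \cite{RRS}.

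For products of Toeplitz operators the answer can be written as a differential inequality.

\begin{theorem}\label{T2}
Let $\om$ be a radial weight. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] every $T\in\mathfrak T_\om$ that satisfies \eqref{van} is compact;
\item[(ii)] every $T=\TT_{u_1}\TT_{u_2}-\TT_{u_3}\TT_{u_4}$, $u_j\in L^\infty$, that satisfies \eqref{van} is compact;
\item[(iii)] $\om\in\EE_2$;
\item[(iv)] $\displaystyle\limsup_{x\to\infty}\frac{|\Phi'''(x)|}{\Phi''(x)^{3/2}}<\infty$.
\end{enumerate}
\end{theorem}

The Axler--Zheng statement for sums of products lies between (i) and (ii), so it is also equivalent to (iv). In convex optimization, a condition such as (iv) is called self-concordance \cite{NN}. The additional ingredient in the proof is the continuity of the operators in $\mathfrak T_\om$ under small shifts of frequency. The idea of using continuity under shifts comes from quantum harmonic analysis \cite{We,Fu}.

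The last result locates some concrete weights. A weight is reverse doubling if $\widehat\om(r)\ge C\widehat\om(1-\frac{1-r}K)$ for some $C,K>1$ and all $0\le r<1$.

\begin{theorem}\label{T3}
The following statements hold.
\begin{enumerate}
\item[(i)] $\DD\subset\EE_1$, and a weight in $\DD$ belongs to $\EE_2$ if and only if it is reverse doubling.
\item[(ii)] If $\varphi$ is radial and subharmonic in $\D$ and $\om=e^{-\varphi}$ is a weight, then $\om\in\EE_2$.
\item[(iii)] Let $\om(z)=\exp(-2^{k})$, where $k$ is the least nonnegative integer with $|z|^2<\exp(-2^{-k})$. Then $\om\notin\EE_1$. Hence $A^2_\om$ carries a noncompact Toeplitz operator with bounded symbol whose Berezin transform vanishes at the boundary.
\end{enumerate}
\end{theorem}

Part (i) recovers the theorem of Li and Wang on single operators. For sufficiently regular weights of exponential type there are pointwise kernel estimates \cite{HLS}, and we claim no novelty for such special cases of (ii). The point is that no regularity is required. Near the boundary, the decreasing weight in (iii) lies between $\exp(1/\log|z|)$ and $\exp(1/\log|z|^2)$, and both of these belong to $\EE_2$ by (ii).

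Section~\ref{s2} contains the estimates for moments and kernels. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{s3}, \ref{s4} and~\ref{s5}, respectively.

\section{Moments and local estimates of Bergman reproducing kernels}\label{s2}

Let $d\sigma(r)=2r\om(r)\,dr$, so that $\om\,dA=d\sigma\,\frac{d\theta}{2\pi}$. The functions $g_x(r)=r^xe^{-\Phi(x)/2}$, $x\ge0$, are unit vectors in $L^2(\sigma)$, and
\begin{equation}\label{angle}
\int_0^1g_xg_{x'}\,d\sigma=e^{-G(x,x')},\qquad \|g_x-g_{x'}\|_{L^2(\sigma)}^2\le2G(x,x').
\end{equation}
The monomials $e_k=g_k(r)e^{ik\theta}$, $k\ge0$, form an orthonormal basis of $A^2_\om$, and $B^\om_z=\sum_k\overline{e_k(z)}e_k$. For negative indices we put $g_x=0$ and $e_k=0$.

The function $\Phi$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$, where $\Phi'<0<\Phi''$. As $x\to\infty$ we have $\Phi(x)\to-\infty$. The positivity of $\widehat\om$ gives $\Phi(x)/x\to0$, and hence $\Phi'(x)\to0$. For an interval $J\subset[0,\infty)$ with endpoints $a<b$ we write $G(J)=G(a,b)$. Integration by parts gives
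\begin{equation}\label{tent}
G(J)=\frac12\int_J\dist(s,\partial J)\,\Phi''(s)\,ds.
\end{equation}

\begin{lemma}\label{gap}
Let $J=[a,b]\subset[0,\infty)$.
\begin{enumerate}
\item[(i)] If $I_1,\dots,I_n\subset J$ do not overlap, then $\sum_jG(I_j)\le G(J)$.
\item[(ii)] $G(J)\le\frac14|J|\,|\Phi'(a)|$ if $a>0$.
\item[(iii)] $G(a,b)\to\infty$ as $b\to\infty$ with $a$ fixed.
\item[(iv)] If $I\subset J$ and $\dist(I,\partial J)\ge D>0$, then $G(I)\le\frac{|I|}{2D}G(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All four statements follow from \eqref{tent}. In (iii), the limit equals $\frac12\int_a^\infty(s-a)\Phi''(s)\,ds=\frac12\int_a^\infty|\Phi'(s)|\,ds=\infty$.
\end{proof}

To each $J=[a,b]$, of length $\ell$, we attach the coordinate $y_x=(x-a)/\ell$ and the quantities
$$
t=\frac{\Phi(b)-\Phi(a)}{2\ell},\qquad \tau(r)=2\ell(\log r-t),\qquad
\Psi(y)=\Phi(a+\ell y)-\Phi(a)-2\ell ty.
$$
When a sequence of intervals $J_n$ is considered, these receive the index $n$ where necessary. The function $\Psi$ is convex, $\Psi(0)=\Psi(1)=0$ and $\Psi(\frac12)=-G(J)$. Therefore
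\begin{equation}\label{psi}
-2G(J)\le\Psi\le0\ \text{ on }[0,1],\qquad \Psi(y)\ge2G(J)\dist(y,[0,1])\ \text{ off }[0,1].
\end{equation}
Since $\Phi'<0$, we have $\Psi'<-2\ell t$. In particular $\ell t<-G(J)$. Moreover, $|t|\le|\Phi'(a)|$ and
\begin{equation}\label{tilt}
g_x^2=e^{y_x\tau-\Psi(y_x)}g_a^2,\quad x\ge0.
\end{equation}

For a function $f$ on $J\cap\Z$ and $\theta\in\R$, put
$$
f^\theta=\sum_{k\in J}f(k)e^{-ik\theta}e_k,\qquad
\|f\|_{BV}=\max_{k\in J}|f(k)|+\sum_{k,k+1\in J}|f(k+1)-f(k)|.
$$
The next result describes the local information carried by the Berezin transform.

\begin{proposition}\label{key}
Let $T$ be a bounded operator on $A^2_\om$ that satisfies \eqref{van}. Let $J_n=[a_n,b_n]$ be such that $b_n\to\infty$ and $0<c\le G(J_n)\le M$. Then $\ell_n=|J_n|\to\infty$ and
$$
\sup\Big\{\frac1{\ell_n}\big|\langle Tf_1^\theta,f_2^\theta\rangle\big|:\ \theta\in\R,\ \|f_1\|_{BV},\|f_2\|_{BV}\le1\Big\}\to0,\quad n\to\infty,
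$$
where $f_1$ and $f_2$ are functions on $J_n\cap\Z$.
\end{proposition}

\begin{proof}
Lemma~\ref{gap} shows first that $a_n\to\infty$ and then that $\ell_n\to\infty$. Choose any admissible $\theta_n$, $f_{1,n}$ and $f_{2,n}$. It suffices to show that the corresponding quotients tend to zero along a subsequence. Define isometries $W_n:A^2_\om\to L^2(\R)$ by
$$
W_n(e^{-ik\theta_n}e_k)=\ell_n^{1/2}\chi_{[y_k,y_{k+1})},\quad k\ge0.
$$
By \eqref{psi}, the unimodal functions $h_n=e^{-\Psi_n/2}$ satisfy
\begin{equation}\label{hn}
h_n\ge1\ \text{ on }[0,1],\qquad h_n(y)\le e^{M-c\dist(y,[0,1])},\quad y\in\R.
\end{equation}
Using Helly's theorem and weak compactness, we pass to a subsequence with three properties. The step functions $\sum_kh_n(y_k)\chi_{[y_k,y_{k+1})}$ converge pointwise to a function $h$. The functions $\ell_n^{-1/2}W_nf_{j,n}^{\theta_n}$ converge in $L^2(\R)$ to some $F_j\in L^2(0,1)$, $j=1,2$. The operators $W_nTW_n^*$ converge to an operator $L$ in the weak operator topology.

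For $|\Real\lambda|<c$, let $z_n=\exp(t_n+\overline\lambda/\ell_n+i\theta_n)$. Then $|z_n|<1$ because $\ell_nt_n<-c$, and $|z_n|\to1$. The definition of $\Psi_n$ gives
$$
B^\om_{z_n}=C_n\sum_{k\ge0}e^{\lambda y_k}h_n(y_k)e^{-ik\theta_n}e_k
$$
with a constant $C_n\ne0$. By \eqref{hn} and dominated convergence, $C_n^{-1}\ell_n^{-1/2}W_nB^\om_{z_n}$ tends in $L^2(\R)$ to $h_\lambda(y)=e^{\lambda y}h(y)$. Hence \eqref{van} implies $\langle Lh_\lambda,h_\lambda\rangle=0$.

The function $(\lambda,\mu)\mapsto\langle Lh_\lambda,h_{\overline\mu}\rangle$ is analytic on a product of two strips and vanishes for $\mu=\overline\lambda$. It therefore vanishes identically. By the uniqueness theorem for the Fourier transform, the closed span of $\{h_{i\xi}:\xi\in\R\}$ is $L^2(\{h>0\})$. This space contains $L^2(0,1)$ by \eqref{hn}. Thus $\langle LF_1,F_2\rangle=0$, and this number is the limit of $\ell_n^{-1}\langle Tf_{1,n}^{\theta_n},f_{2,n}^{\theta_n}\rangle$.
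\end{proof}

In the opposite direction, the Berezin transform sees only averages of the coefficients of a weighted shift.

\begin{lemma}\label{shift}
Let $d\in\Z\setminus\{0\}$ and $Te_k=w_ke_{k+d}$, where $\{w_k\}_{k\in\Z}$ is bounded and $w_k=0$ if $\min\{k,k+d\}<0$. Then
$$
\sup_{z\in\D}|\widetilde T(z)|\le\sup_{i\in\Z}\frac1{|d|+1}\sum_{k=i}^{i+|d|}|w_k|.
$$
\end{lemma}

\begin{proof}
By taking adjoints we may assume $d>0$. For $z\ne0$ the sequence $\beta_k=|e_k(z)|/\|B^\om_z\|$ is logarithmically concave, and $\sum_k\beta_k^2=1$. Hence
$$
\beta_k\beta_{k+d}\le\beta_{k+j}\beta_{k+d-j}\le\tfrac12(\beta_{k+j}^2+\beta_{k+d-j}^2),\quad 0\le j\le d.
$$
Averaging over $j$ gives $\beta_k\beta_{k+d}\le\frac1{d+1}\sum_{l=k}^{k+d}\beta_l^2$. Insert this into $|\widetilde T(z)|\le\sum_k|w_k|\beta_k\beta_{k+d}$ and change the order of summation.
\end{proof}

We finish the section by recording what happens when an interval cannot be prolonged.

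\begin{lemma}\label{hard}
Let $J_n=[a_n,b_n]$, $a_n\ge n$ and $G(J_n)\le M$. If $G(a_n-\ell_n/n,b_n)>n$ for all $n$, then $\ell_n\to\infty$ and, for large $n$,
$$
\Psi_n(y)\ge n^2\dist(y,[0,1]),\quad y\le-1/n.
$$
If $G(a_n,b_n+\ell_n/n)>n$ for all $n$, the same conclusions hold with $y\ge1+1/n$.
\end{lemma}

\begin{proof}
A bounded subsequence of $\{\ell_n\}$ would contradict Lemma~\ref{gap}(ii). In the first case \eqref{psi} gives
$$
n<\tfrac12\Psi_n(-\tfrac1n)-\Psi_n(\tfrac12-\tfrac1{2n})\le\tfrac12\Psi_n(-\tfrac1n)+2M.
$$
So $\Psi_n(-1/n)\ge n$ for large $n$, and the claim follows by convexity. The second case is symmetric.
\end{proof}

\section{Compact Toeplitz operators}\label{s3}

We first approximate $\TT_u$ by an operator whose blocks are ordinary Toeplitz matrices. Let $0<\eta\le1$. Define $0=c_0<c_1<\cdots$ by $G(c_i,c_{i+1})=\eta$. By Lemma~\ref{gap} this is possible and $c_i\to\infty$. We call the intervals $I_i=[c_i,c_{i+1})$ the $\eta$-blocks. Let $x_i$ be the midpoint of $I_i$, and let $P_i$ be the finite rank projection onto the span of $\{e_k:k\in I_i\}$.

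Let $V:A^2_\om\to L^2_\om$ be the inclusion and $M_u$ multiplication by $u$, so that $\TT_u=V^*M_uV$. Define an isometry $V_\eta:A^2_\om\to L^2_\om$ by $V_\eta e_k=g_{x_i}(r)e^{ik\theta}$ for $k\in I_i$, and put $\TT_{u,\eta}=V_\eta^*M_uV_\eta$.

\begin{lemma}\label{blocks}
Let $\|u\|_\infty\le1$. Then $\|\TT_u-\TT_{u,\eta}\|\le2\sqrt{2\eta}$ and
$$
\|P_j\TT_{u,\eta}P_i\|\le e^{-G(x_i,x_j)}\le e^{-\eta(|i-j|-1)}.
$$
In particular, $\TT_{u,\eta}$ is the norm convergent sum of its block diagonals.
\end{lemma}

\begin{proof}
The vectors $(V-V_\eta)e_k$ are mutually orthogonal, and their norms are at most $\sqrt{2\eta}$ by \eqref{angle}. This gives the first estimate. The matrix of $P_j\TT_{u,\eta}P_i$ is a section of the matrix of multiplication on $L^2(\partial\D)$ by
\begin{equation}\label{Uij}
U_{ij}(\theta)=\int_0^1u(re^{i\theta})g_{x_i}(r)g_{x_j}(r)\,d\sigma(r).
\end{equation}
Now \eqref{angle} and Lemma~\ref{gap}(i) give the second estimate.
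\end{proof}

\subsection{Sufficiency of the condition $\EE_1$}

For $\|u\|_\infty\le1$ and $J=[a,b]$, let
$$
H(y,\theta)=\int_0^1u(re^{i\theta})e^{y\tau(r)}g_a(r)^2\,d\sigma(r),\quad 0<\Real y<1.
$$
This function is analytic in $y$, and $|H(y,\theta)|\le e^{\Psi(\Real y)}\le1$. We denote its Fourier coefficients in $\theta$ by $\widehat H(y,d)$. By \eqref{tilt}, for interior points $x,x'$ of $J$,
\begin{equation}\label{H}
\int_0^1u(re^{i\theta})g_xg_{x'}\,d\sigma=e^{-(\Psi(y_x)+\Psi(y_{x'}))/2}H\Big(\frac{y_x+y_{x'}}2,\theta\Big).
\end{equation}

\begin{lemma}\label{low}
Let $\|u\|_\infty\le1$, let $\TT_u$ satisfy \eqref{van}, and let $J_n$ be as in Proposition~\ref{key}. For $v\in C_c^\infty(-1,1)$, put
$$
A_n(y,\theta)=\sum_{d\in\Z}v(d/\ell_n)\widehat H_n(y,d)e^{id\theta}.
$$
Then $\sup_\theta|A_n(y,\theta)|\to0$ uniformly for $y$ in compact subsets of $(0,1)$.
\end{lemma}

\begin{proof}
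By Poisson summation, the kernels $\sum_dv(d/\ell_n)e^{id\theta}$ are bounded in $L^1(\partial\D)$. So the functions $A_n(\cdot,\theta)$ are analytic and uniformly bounded in the strip $0<\Real y<1$.

Fix any real sequence $\{\theta_n\}$. There is an open interval $Y\ni\frac12$ such that, for each $\alpha\in C_c^\infty(Y)$, the function $\Xi(y,y')=\alpha(\frac{y+y'}2)v(y'-y)$ belongs to $C_c^\infty((0,1)^2)$. Consider
$$
\Sigma_n=\frac1{\ell_n}\sum_{j,k\in J_n}\Xi(y_k,y_j)\,\widehat H_n\Big(\frac{y_k+y_j}2,j-k\Big)e^{i(j-k)\theta_n}.
$$
Expand $\Xi(y,y')=\sum_{\mu,\nu}c_{\mu\nu}e^{2\pi i(\mu y-\nu y')}$ on $[0,1]^2$, where $\sum|c_{\mu\nu}|<\infty$. Then \eqref{H} gives
$$
\Sigma_n=\sum_{\mu,\nu}\frac{c_{\mu\nu}}{\ell_n}\big\langle\TT_uf_{\mu,n}^{\theta_n},f_{\nu,n}^{\theta_n}\big\rangle,
\qquad f_{\mu,n}(k)=e^{\Psi_n(y_k)/2+2\pi i\mu y_k}.
$$
Here $|f_{\mu,n}|\le1$ and $\|f_{\mu,n}\|_{BV}\le3+2\pi|\mu|$. Proposition~\ref{key} and dominated convergence show that $\Sigma_n\to0$.

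Next group the terms of $\Sigma_n$ according to $x=(j+k)/2$, which is an integer precisely when $j-k$ is even. With $A_n^\pm(y)=\frac12(A_n(y,\theta_n)\pm A_n(y,\theta_n+\pi))$, we get
$$
\Sigma_n=\frac1{\ell_n}\sum_{x\in\Z}\alpha(y_x)A_n^+(y_x)+\frac1{\ell_n}\sum_{x\in\Z+\frac12}\alpha(y_x)A_n^-(y_x).
$$
These are Riemann sums of uniformly Lipschitz functions. Hence
$$
\Sigma_n=\int_0^1\alpha(y)A_n(y,\theta_n)\,dy+O(1/\ell_n).
$$
It follows that every locally uniform limit point of $\{A_n(\cdot,\theta_n)\}$ vanishes on $Y$, and therefore in the whole strip. Since $\{\theta_n\}$ was arbitrary, Montel's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, {\rm(ii)$\Rightarrow$(i)}]
Let $\om\in\EE_1$ and $\|u\|_\infty\le1$, and let $\TT_u$ satisfy \eqref{van}. By Lemma~\ref{blocks}, it suffices to show that $\|P_j\TT_{u,\eta}P_i\|\to0$ as $i\to\infty$, with $\eta$ and $j-i$ fixed. Suppose that these norms exceed some $\delta>0$ along a subsequence. Along it, $G(x_i,x_j)\le\log(1/\delta)$.

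Let $I$ be the smallest closed interval containing $I_i\cup I_j$. We claim that
\begin{equation}\label{hull}
\eta\le G(I)\le3\big(2\eta+G(x_i,x_j)\big).
\end{equation}
The lower bound and the case $i=j$ are clear, so by symmetry let $i<j$. For $s\in I$ with $s\le x_i+|I_i|/4$ we have $\dist(s,\partial I)\le3\dist(s,\partial I_i)$. Likewise $\dist(s,\partial I)\le3\dist(s,\partial I_j)$ when $s\ge x_j-|I_j|/4$. At the remaining points, $\dist(s,\partial I)\le3\dist(s,\{x_i,x_j\})$. So \eqref{hull} follows from \eqref{tent}.

Since $\om\in\EE_1$, there is $\e\in(0,1]$ such that, for large $i$ in the subsequence, $I$ lies in a closed interval $J$ with $|J|=(1+\e)|I|$ and $\eta\le G(J)\le1/\e$. We apply Lemma~\ref{low} to these intervals $J$, with $v=1$ on $[-\frac1{1+\e},\frac1{1+\e}]$.

The point $x=(x_i+x_j)/2$ is at distance at least $|I|/4$ from $\partial I$, so $y_x\in[\frac18,\frac78]$. By \eqref{psi} and \eqref{H}, the function \eqref{Uij} equals $H(y_x,\cdot)$ times a constant not exceeding $e^{2/\e}$. Only its Fourier coefficients of order $|d|\le|I|$ enter the block $P_j\TT_{u,\eta}P_i$, and for such $d$ the coefficients of $H(y_x,\cdot)$ and $A(y_x,\cdot)$ coincide. Consequently,
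$$
\|P_j\TT_{u,\eta}P_i\|\le e^{2/\e}\sup_\theta|A(y_x,\theta)|\to0,
$$
which is a contradiction.
\end{proof}

\subsection{Necessity of the condition $\EE_1$}

For a compact interval $R\subset(0,1)$ and $d\in\Z$, let $u_{R,d}(re^{i\theta})=\chi_R(r)e^{id\theta}$. The Toeplitz operator with this symbol is compact, and
\begin{equation}\label{w}
\TT_{u_{R,d}}e_k=w(k,k+d)e_{k+d},\qquad w(x,x')=\int_Rg_xg_{x'}\,d\sigma\in[0,e^{-G(x,x')}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}, {\rm(i)$\Rightarrow$(ii)}]
Assume $\om\notin\EE_1$. Then there are $M>0$ and intervals $J_n$ that satisfy the hypotheses of Lemma~\ref{hard} at both ends. Put
$$
k_n=\lceil a_n\rceil,\qquad d_n=\lfloor b_n\rfloor-k_n,\qquad K=8M+8,\qquad R_n=\{r:|\tau_n(r)|\le K\}.
$$
For large $n$ we have $-2\ell_nt_n>\Psi_n'(1+1/n)\ge n^2>K$. Hence $R_n$ is a compact subinterval of $(0,1)$, and $\min R_n\to1$. Let $u_n=u_{R_n,d_n}$, and let $w_n$ be the corresponding function in \eqref{w}.

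The point $x=k_n+d_n/2$ satisfies $y_x\in[\frac14,\frac34]$ for large $n$. By \eqref{psi} and \eqref{tilt},
$$
\int_0^1e^{\pm\tau_n/4}g_x^2\,d\sigma=e^{\Psi_n(y_x\pm1/4)-\Psi_n(y_x)}\le e^{2M}.
$$
Chebyshev's inequality gives $\int_{R_n}g_x^2\,d\sigma\ge1-2e^{2M-K/4}\ge\frac12$. Therefore
\begin{equation}\label{big}
w_n(k_n,k_n+d_n)=e^{-G(k_n,k_n+d_n)}\int_{R_n}g_x^2\,d\sigma\ge\tfrac12e^{-M}.
\end{equation}

On the other hand, let $k\ge0$ and $D=\dist(y_k,[0,1])\ge1/n$. Then \eqref{tilt} and Lemma~\ref{hard} yield
$$
\int_{R_n}g_k^2\,d\sigma\le e^{K(1+D)-n^2D}\le e^{K-n/2}
$$
for large $n$. By the Cauchy--Schwarz inequality, $w_n(k,k+d_n)\le e^{K/2-n/4}$ unless both $k$ and $k+d_n$ lie in $[a_n-\ell_n/n,b_n+\ell_n/n]$. There are at most $2\ell_n/n+3=o(d_n)$ such $k$. Hence $\sup_\D|\widetilde\TT_{u_n}|\to0$ by Lemma~\ref{shift}.

Pass to a subsequence for which the $R_n$ are disjoint, the $d_n$ are distinct and $\sum_n\sup_\D|\widetilde\TT_{u_n}|<\infty$. Then $u=\sum_nu_n$ is bounded. The series $\widetilde\TT_u=\sum_n\widetilde\TT_{u_n}$ converges uniformly and each of its terms vanishes at the boundary, so $\TT_u$ satisfies \eqref{van}. But $\langle\TT_ue_{k_n},e_{k_n+d_n}\rangle\ge\frac12e^{-M}$ by \eqref{big}, and thus $\TT_u$ is not compact.
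\end{proof}

\section{Compact operators in the Toeplitz algebra}\label{s4}

In Theorem~\ref{T2} the implication (i)$\Rightarrow$(ii) is trivial. We prove (iv)$\Rightarrow$(i) first, and then (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

\subsection{Sufficiency}

In this subsection we assume (iv). The symbols $I_i$ and $P_i$ refer to the $1$-blocks, and
$$
J_{i,N}=\bigcup_{|j-i|\le N}I_j,\qquad Q_{i,N}=\sum_{|j-i|\le N}P_j.
$$

\begin{lemma}\label{geom}
For each $N$ and all large $i$, we have $1\le G(J_{i,N})\lesssim1$ and
$$
\Phi''(x)^{-1/2}\asymp|I_j|\asymp|J_{i,N}|,\quad x\in J_{i,N},\quad|j-i|\le N.
$$
The constants depend only on $N$ and $\om$.
\end{lemma}

\begin{proof}
By (iv), the function $\Lambda=(\Phi'')^{-1/2}$ satisfies $|\Lambda'|\le\kappa$ on $[1,\infty)$ for some $\kappa$. For an interval $J\subset[1,\infty)$, let $\rho=\rho(J)=\int_Jdx/\Lambda$. Then $\sup_J\Lambda\le e^{\kappa\rho}\inf_J\Lambda$, and \eqref{tent} gives
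$$
\tfrac18\rho^2e^{-2\kappa\rho}\le G(J)\le\tfrac18\rho^2e^{2\kappa\rho}.
$$
The upper bound shows that $\rho(I_j)\gtrsim1$. The lower bound, applied to subintervals with $\rho=1$, and Lemma~\ref{gap}(i) show that $\rho(I_j)\lesssim1$. Thus $\rho(J_{i,N})\asymp1$, and all the assertions follow.
\end{proof}

We call $T$ a band operator of width $N$ if $P_jTP_i=0$ for $|i-j|>N$. Let $S$ be the isometry $Se_k=e_{k+1}$. Denote by $\mathfrak A$ the set of norm limits $T$ of band operators such that, for every $N$,
\begin{equation}\label{cont}
\lim_{\e\to0^+}\limsup_{i\to\infty}\max_{0\le s\le\e|I_i|}\big\|Q_{i,N}(S^{*s}TS^s-T)Q_{i,N}\big\|=0.
\end{equation}

\begin{lemma}\label{alg}
$\mathfrak T_\om\subset\mathfrak A$.
\end{lemma}

\begin{proof}
If $\eta<1$, an $\eta$-block contains no $1$-block and hence meets at most two of them. So an operator with finitely many nonzero block diagonals with respect to the $\eta$-blocks is a band operator. By Lemma~\ref{blocks}, $\TT_u$ is a norm limit of band operators.

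Next, the vectors $(VS^s-e^{is\theta}V)e_k=(g_{k+s}-g_k)e^{i(k+s)\theta}$ are mutually orthogonal. For small $\e$ and $0\le s\le\e|I_i|$, it follows from \eqref{angle}, \eqref{tent} and Lemma~\ref{geom} that
$$
\|(VS^s-e^{is\theta}V)Q_{i,N}\|\le\max_{k\in J_{i,N}}\sqrt{2G(k,k+s)}\lesssim\e.
$$
Since $M_u$ commutes with multiplication by $e^{is\theta}$, the operator $\TT_u=V^*M_uV$ satisfies \eqref{cont}. Thus $\TT_u\in\mathfrak A$.

The set $\mathfrak A$ is a closed linear space, so it remains to consider a product of $T_1,T_2\in\mathfrak A$. It is a limit of band operators. Given $\delta>0$, choose a band operator of some width $N'$ within distance $\delta$ of $T_2$. Put $Q=Q_{i,N}$ and $Q'=Q_{i,N+N'+2}$. Let $\e$ be small, $i$ large and $0\le s\le\e|I_i|$. By Lemma~\ref{geom}, the band operator maps the range of $S^sQ$ into the range of $Q_{i,N+N'+1}$, which is contained in the range of the projection $S^sQ'S^{*s}$. Hence
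$$
\big\|QS^{*s}T_1T_2S^sQ-Q(S^{*s}T_1S^s)Q'(S^{*s}T_2S^s)Q\big\|\le\delta\|T_1\|.
$$
Use this for $s$ and for $0$, and apply \eqref{cont} to $T_1$ and $T_2$ with $N+N'+2$ in place of $N$. The left side of \eqref{cont} for $T_1T_2$ is then seen to be at most $2\delta\|T_1\|$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, {\rm(iv)$\Rightarrow$(i)}]
Let $T\in\mathfrak T_\om$ satisfy \eqref{van}, and put $\Theta_\xi=\sum_je^{ij\xi}P_j$. Since $T$ is a limit of band operators, the map $\xi\mapsto\Theta_\xi T\Theta_\xi^*$ is norm continuous. Its Fourier coefficients are the block diagonals of $T$. By Fej\'er's theorem it suffices to show that they are compact, and this will follow once we prove
\begin{equation}\label{goal}
\|Q_{i,N}TQ_{i,N}\|\to0,\quad i\to\infty,
\end{equation}
for each $N$.

Write $Q=Q_{i,N}$, $J=J_{i,N}$, $J'=J_{i,N+1}$ and $\ell=|J'|$. Fix a small $\e>0$, let $m=\lfloor\e|I_i|/2\rfloor$, and define
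$$
\alpha_s=\frac{\#\{(s_1,s_2)\in\Z^2:0\le s_1,s_2<m,\ s_1+s_2=s\}}{m^2},\qquad
X_i=\sum_s\alpha_sQS^{*s}TS^sQ.
$$
The $\alpha_s$ add up to $1$ and vanish unless $0\le s\le\e|I_i|$. In view of Lemma~\ref{alg} and \eqref{cont}, we obtain \eqref{goal} if $\|X_i\|\to0$ for every sufficiently small $\e$. By Lemma~\ref{geom} we may assume that $k+s\in J'$ whenever $k\in J$ and $\alpha_s\ne0$.

For integers $k\in J$, let $f_k(l)=\alpha_{l-k}$, let $f$ be the indicator function of $J'$, and put
$$
q_k(\theta)=\langle Tf_k^\theta,f^\theta\rangle=\sum_s\sum_{l\in J'}\alpha_s\langle Te_{k+s},e_l\rangle e^{i(l-k-s)\theta}.
$$
Then $\langle X_ie_k,e_j\rangle=\widehat q_k(j-k)$ for $j,k\in J$. Let $k_0$ be the least integer in $J$, and write $q_k=q_{k_0}+\sum_{k_0\le l<k}(q_{l+1}-q_l)$. This expresses $X_i$ as a sum of sections of Toeplitz matrices, where the section with symbol $q_{l+1}-q_l$ uses the columns $k>l$. Hence
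$$
\|X_i\|\le\|q_{k_0}\|_\infty+\ell\max_{l,l+1\in J}\|q_{l+1}-q_l\|_\infty.
$$
Since $\ell/m$ stays bounded, the functions $\ell f_k$ and $\ell^2(f_{l+1}-f_l)$ have uniformly bounded $BV$-norms. Proposition~\ref{key}, applied to the closures of the intervals $J'$, shows that both terms on the right tend to zero.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{T2}, {\rm(ii)$\Rightarrow$(iii)}]
Assume $\om\notin\EE_2$. Then there are $M>0$ and intervals $J_n=[a_n,b_n]$, with $n$ running through an infinite set, that satisfy the hypotheses of Lemma~\ref{hard} at one and the same end. We treat the left end, and put
$$
p_n=\lceil a_n\rceil,\qquad d_n=\lfloor(\ell_n-1)/2\rfloor,\qquad s_n=\lceil\ell_n/n\rceil+1.
$$
For the right end one takes $p_n=\lfloor b_n\rfloor$, changes the signs of $d_n$ and $s_n$, and reverses the order of the integers in the argument below.

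We have $s_n/d_n\to0$ and $G(p_n,p_n+2d_n)\le M$. Moreover, $G(p_n-s_n,p_n+2d_n)\to\infty$ by Lemma~\ref{hard} and \eqref{psi}. Since $\Phi(x)/x\to0$, the probability measures $g_x^2\,d\sigma$ concentrate at $1$ as $x\to\infty$. We can therefore choose compact intervals $R_n\subset(0,1)$ with $\min R_n\to1$ and $\int_{R_n}g_{p_n}^2\,d\sigma\to1$. Omitting the index $n$ on the right, set
$$
D_n=\TT_{u_{R,2d}}\TT_{u_{R,-d}}-\TT_{u_{R,2d+s}}\TT_{u_{R,-d-s}}.
$$
By \eqref{w}, $D_ne_{k+d}=\gamma_ke_{k+2d}$, where
$$
\gamma_k=w(k,k+d)w(k,k+2d)-w(k-s,k+d)w(k-s,k+2d).
$$
Our choices give $\gamma_p\ge e^{-2M}-o(1)$. By \eqref{angle} and \eqref{w},
\begin{equation}\label{gamma}
|\gamma_k|\le\min\Big\{e^{-G(k,k+2d)},\,2\sqrt{2G(k-s,k)}\Big\}.
\end{equation}

We claim that $\sup_\D|\widetilde D_n|\to0$. Fix $\delta\in(0,1)$ and a string of $d+1$ consecutive integers. Let $k_0$ be the first integer of the string with $G(k_0,k_0+2d)<\log(1/\delta)$. Before $k_0$, or on the whole string if there is no such integer, \eqref{gamma} gives $|\gamma_k|\le\delta$. If $k_0+s+\delta d\le k\le k_0+d$, then Lemma~\ref{gap}(iv) gives
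$$
G(k-s,k)\le\frac s{2\delta d}\log\frac1\delta,
$$
so $\gamma_k=o(1)$ uniformly. At most $s+\delta d+1$ integers of the string remain, and for them $|\gamma_k|\le1$. Hence the mean of $|\gamma_k|$ over the string is at most $2\delta+o(1)$, uniformly over all strings. The claim follows from Lemma~\ref{shift}.

Let $\chi_n$ denote multiplication by $\chi_{R_n}(|z|)$ on $L^2_\om$. Each $P_\om\chi_n$ is compact, and $\chi_n\to0$ strongly. We may thus pass to a subsequence for which the $R_n$ are disjoint, the $d_n$ are distinct, and
$$
\sum_n\sup_\D|\widetilde D_n|<\infty,\qquad\sum_{n\ne n'}\|\chi_{n'}P_\om\chi_n\|<\infty.
$$
Let $u_1,\dots,u_4$ be the sums over $n$ of the four symbols in $D_n$, in the order written. They are bounded by $1$, and
$$
T=\TT_{u_1}\TT_{u_2}-\TT_{u_3}\TT_{u_4}=\sum_nD_n+K.
$$
Here the series converges strongly, and $K$ is the norm convergent sum of the mixed products, which are compact. The $D_n$ are compact as well, so $T$ satisfies \eqref{van}. However,
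$$
\langle(T-K)e_{p_n+d_n},e_{p_n+2d_n}\rangle\ge e^{-2M}-o(1),
$$
and hence $T$ is not compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, {\rm(iii)$\Rightarrow$(iv)}]
Let $\e$ correspond to $M=1$ in the definition of $\EE_2$. By Lemma~\ref{gap}, for large $x$ there is $\lambda\in(0,x)$ such that $J=[x-\lambda,x+\lambda]$ satisfies $G(J)=1$, and $x-\lambda\to\infty$ as $x\to\infty$. Since $\Psi\le0$ on $[0,1]$, the condition $\EE_2$ implies that $\Psi(-\e)$ and $\Psi(1+\e)$ do not exceed $2/\e$.

Let $\E$ denote integration against $g_x^2\,d\sigma$, and let $Y=\tau/2$. By \eqref{tilt},
$$
\E e^{\pm Y}=e,\qquad \E e^{\pm(1+2\e)Y}\le e^{1+2/\e}.
$$
In particular $|\E Y|\le1$. So $Z=Y-\E Y$ satisfies $\E e^{(1+2\e)|Z|}\le C$, with $C$ independent of $x$, and $|\E Z^3|\lesssim1$. Moreover, $\E\cosh Z\ge(\E e^Z\,\E e^{-Z})^{1/2}=e$. For every $K>0$,
$$
\cosh Z-1\le e^KZ^2+e^{-2\e K}e^{(1+2\e)|Z|}.
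$$
Choosing $K$ with $Ce^{-2\e K}\le1$, we obtain $\E Z^2\ge(e-2)e^{-K}$. Since $\E Z^2=\lambda^2\Phi''(x)$ and $\E Z^3=\lambda^3\Phi'''(x)$, this proves (iv).
\end{proof}

\section{Doubling, subharmonic and step weights}\label{s5}

We need two known facts. The first is contained in \cite[Lemma~2.1]{Pe}.

\begin{letterlemma}\label{A}
If $\om\in\DD$, then $\int_0^1s^x\om(s)\,ds\asymp\widehat\om(1-1/x)$ for $x\ge1$.
\end{letterlemma}

The second is a standard consequence of Borell's lemma \cite{Bo}. Its connection with self-concordance was exploited by Bubeck and Eldan \cite{BE}.

\begin{letterlemma}\label{B}
There is an absolute constant $C$ such that $\E|Z|^3\le C(\E Z^2)^{3/2}$ for every real random variable $Z$ with mean zero and a logarithmically concave density.
\end{letterlemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Let $\om\in\DD$. By Lemma~\ref{A}, $e^{\Phi(x)}\asymp\widehat\om(1-1/x)$ for $x\ge1$, and so $\Phi(x)-\Phi(2x)\lesssim1$. By convexity, $x|\Phi'(x)|\le C_1$ for $x\ge2$. Let $2\le a<b$ and $\ell=b-a$. The midpoint $x$ of $[a,b]$ is at least $\ell/2$, so \eqref{tent} gives
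$$
G(a,b+\ell)\le G(a,b)+\tfrac12\ell|\Phi'(x)|\le G(a,b)+C_1.
$$
Hence $\om\in\EE_1$.

Suppose that $\om$ is also reverse doubling. By iteration, $\Phi(x)-\Phi(Kx)\ge1$ for some $K>1$ and all $x\ge1$. Thus $x|\Phi'(x)|\asymp1$ for $x\ge2$. Choose $K_1>1$ with $|\Phi'(K_1x)|\le\frac12|\Phi'(x)|$ for $x\ge2$. Then $G(x/2,2K_1x)\ge\frac18x|\Phi'(x)|\gtrsim1$ by \eqref{tent}. By Lemma~\ref{gap}(i), the conditions $a\ge2$ and $G(a,b)\le M$ force $b\le C_Ma$. If $a\ge4$ and $\e\le1/(2C_M)$, both intervals in \eqref{E} lie in $[a/2,2C_Ma]$, and $G(a/2,2C_Ma)$ is bounded by Lemma~\ref{gap}(ii). Therefore $\om\in\EE_2$.

Conversely, let $\om\in\DD\cap\EE_2$. By Theorem~\ref{T2}, $(\Phi'')^{-1/2}$ is Lipschitz on $[1,\infty)$, so $\Phi''(x)\gtrsim x^{-2}$ there. Two integrations give $\Phi(x)-\Phi(Kx)\gtrsim\log K$ for $x,K\ge1$. For large $K$ this is the reverse doubling condition, by Lemma~\ref{A}.

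(ii) Under the probability measure $g_x^2\,d\sigma$, the variable $t=\log r$ has a density proportional to $\exp((2x+2)t-\varphi(e^t))$ on $(-\infty,0)$. This density is logarithmically concave, because $\varphi(e^t)$ is convex. The second and third central moments of $2t$ are $\Phi''(x)$ and $\Phi'''(x)$. Lemma~\ref{B} gives condition (iv) of Theorem~\ref{T2}, and so $\om\in\EE_2$.

(iii) Put $v_k=\exp(-2^k)$ and $\xi=x+1$. The weight is the sum over $k\ge0$ of $v_k-v_{k+1}\asymp v_k$ times the indicator function of $\{|z|^2<\exp(-2^{-k})\}$. Hence
$$
e^{\Phi(x)}\asymp\frac1\xi\sum_{k\ge0}\exp(-2^k-\xi2^{-k}).
$$
The second differences of $k\mapsto2^k+\xi2^{-k}$ are at least $1$, so the sum is comparable to its largest term. Thus
$$
\Phi(x)=\max_{k\ge0}(-2^k-\xi2^{-k})-\log\xi+O(1).
$$
The maximum is a convex piecewise affine function of $\xi$, whose slope jumps by $2^{-k-1}$ at $\xi=2\cdot4^k$. It is affine on $J_k=\{x:4^k/2\le x+1\le2\cdot4^k\}$, so $G(J_k)=O(1)$.

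Now fix $\e\in(0,1]$, and let $J$ be obtained by prolonging $J_k$ by $\e|J_k|$ at either end. Then $J$ contains a corner, with a jump of at least $2^{-k-1}$, at distance at least $\e|J_k|$ from $\partial J$. Since $-\log\xi$ is convex,
$$
G(J)\ge\e|J_k|2^{-k-2}-O(1)\to\infty,\quad k\to\infty.
$$
Hence $\om\notin\EE_1$, and the last assertion follows from Theorem~\ref{T1}.
\end{proof}

\end{document}
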